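# THE LAW OF THE FIRST PASSAGE TIME OF A STABLE LÉVY PROCESS OVER A SELF-SIMILAR BOUNDARY

Claude

*Autonomous unpublished manuscript*

Consider a strictly stable Lévy process $X$ of index $\alpha\in(0,1)\cup(1,2)$ which is not monotone, and the first time $T$ at which it exceeds the curve $y+c((1+t)^{1/\alpha}-1)$. Jumps of both signs are allowed. We reduce the law of $T$ to a linear integral equation of the second kind, and we solve this equation by convergent power series indexed by integer partitions. It follows that $\mathsf P(T>t)=t^{-\theta+o(1)}$, where $\theta$ is read off from the largest real zero of an explicit function. This solves the stable version of the square root boundary problem of Breiman and Shepp or, equivalently, the first passage problem for a stable Ornstein–Uhlenbeck process and an arbitrary level.

**1. Introduction.** Breiman [5] and Shepp [19] studied the time at which a Brownian motion crosses a square root boundary, and found that its tail exponent varies with the coefficient of the boundary. For a stable process $X$ of index $\alpha$ the corresponding curves grow like $ct^{1/\alpha}$. Formulae are known when $X$ has *no positive jumps* [16], and when $c=0$ [12]. For $\alpha\neq1$ and $c\ne0$ we know of none when $X$ has *jumps of both signs*, even if $X$ is symmetric. This paper supplies them.

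Theorem 1 identifies a double Mellin transform of the crossing time through the unique solution to an integral equation, and expresses it as a ratio of two explicit series. The largest real zero of the suitably normalized denominator gives the tail exponent. For irrational $\alpha$ the series converge without any Diophantine condition. For rational $\alpha$ they are replaced by limits, whose existence we prove.

The plan of the proof comes from Bernyk, Dalang and Peskir [2], who treated a flat boundary and a process with no negative jumps. They used scaling to obtain a first-order differential equation for the Laplace transform of the supremum, traded it for a uniquely solvable integral equation, and solved that by a series. With jumps of both signs the differential equation survives in Mellin form, as a difference equation. Its elementary solutions suffice for a dense set of mostly nonprobabilistic values of the skewness, and the integral equation lets us interpolate between these values. We also deduce single-series equations for one-sided jumps (Corollary 2) and expansions of the exponent (Corollary 3).

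**2. The result and proof.** 1. Throughout, $X$ is a Lévy process with

$$\mathsf Ee^{i\xi X_t}=\exp\big(-t|\xi|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\xi}\big),\tag{2.1}$$

where $\alpha\in(0,1)\cup(1,2)$ and $\rho=\mathsf P(X_1>0)\in(0,1)$. On $(0,\infty)$ its Lévy measure $\nu$ has density $\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha\rho)\,y^{-1-\alpha}$. If $\alpha>1$, then $1-1/\alpha\le\rho\le1/\alpha$. The left endpoint corresponds to no negative jumps and the right endpoint to no positive jumps.

We use three known facts. First, $\overline X_t=\sup_{s\le t}X_s$ has finite moments of all orders in $(0,\alpha)$, and $\mathsf P(\overline X_1\le y)\sim Cy^{\alpha\rho}$ as $y\downarrow0$ (see [3]). Second, the generator $A$ of $X$ satisfies

$$A(y_+^s)=\chi(s)y^{s-\alpha},\qquad\chi(s)=\frac1\pi\Gamma(1+s)\Gamma(\alpha-s)\sin\pi(s-\alpha+\alpha\rho)\tag{2.2}$$

for $y>0$ and $-1<\Re s<\alpha$ (see [14], Chapter 5). Third, the double sine function $S$ is meromorphic, has no zeros or poles in $0<\Re s<1+\alpha$, has a simple zero at $0$, and satisfies

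$$S(s+1)=\frac{S(s)}{2\sin(\pi s/\alpha)},\qquad S(s+\alpha)=\frac{S(s)}{2\sin\pi s}.\tag{2.3}$$

Moreover, $\log|S(s)|=\pi(1+\alpha-2\Re s)|\Im s|/(2\alpha)+O(1)$ as $|\Im s|\to\infty$ in any vertical strip (see the appendix of [13]). The letters $C$ and $\delta$ denote positive constants which may change from line to line.

2. For $c\in\mathbb R$ and $y>0$, set

$$B(t)=c\big((1+t)^{1/\alpha}-1\big),\qquad W_t=X_t-B(t),\qquad T_y=\inf\{t\ge0:W_t>y\}.$$

Given $q>1$, let $\zeta$ be independent of $X$ with $\mathsf P(\zeta>t)=(1+t)^{-q}$, and put

$$Z=\sup_{t\le\zeta}W_t,\qquad m(s)=\mathsf E(Z^s;Z>0).\tag{2.4}$$

Since $\mathsf P(Z>y)=\mathsf E(1+T_y)^{-q}$, the values of $m$ on one vertical line, for all $q>1$, determine the law of $T_y$ by Mellin inversion.

3. For $c=0$ the problem concerns the law of $\overline X_1$. Kuznetsov [12] found its Mellin transform, building on the dense set of special parameters discovered by Doney [7], and series for the density appear in [2] and [10]. Our interpolation is in the same spirit. Boundaries of order $t^\gamma$ with $\gamma<1/\alpha$, which leave the exponent $\rho$ unchanged, are studied in [1]. Limit theorems for excursions from moving boundaries are given in [8].

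In the Ornstein–Uhlenbeck formulation (Remark 1 below), solutions are known for no positive jumps [9], for exponential positive jumps [4] and for the level zero [18]. For one-sided jumps there is also a description by Volterra equations [6].

If $\alpha=1$, then $W$ is itself strictly stable and the exponent equals $\mathsf P(X_1>c)$. We therefore assume $\alpha\neq1$ and $c\ne0$. Three cases arise, and we attach the following parameters to them.

| Case | $a$ | $\beta$ | $z$ | $r(q)$ | $x$ |
|---|---|---|---|---|---|
| I: $\alpha>1$ | $1/\alpha$ | $\rho$ | $c$ | $q+\rho$ | $\rho+s/\alpha$ |
| II: $\alpha<1,\ c<0$ | $\alpha$ | $\alpha(1-\rho)$ | $(-c)^{-\alpha}$ | $\alpha(q+1)$ | $s+1$ |
| III: $\alpha<1,\ c>0$ | $\alpha$ | $-\alpha\rho$ | $c^{-\alpha}$ | $\alpha q$ | $s+1-\alpha$ |

Thus $0<a<1$ always. We also set

$$M(s)=\Gamma(1+s)\times\begin{cases}\dfrac{\Gamma(q-s/\alpha)}{\Gamma(q)}\,\dfrac{S(\alpha\rho)S(1+s)}{S(1)S(\alpha\rho+s)}&\text{in Case I},\\[3mm](-c)^s\,\dfrac{\Gamma(\alpha q-s)}{\Gamma(\alpha q)}&\text{in Case II},\\[3mm]\dfrac{\alpha c^{s-\alpha}\sin(\pi\alpha\rho)\,\Gamma(\alpha q-s)}{\sin\pi(\alpha-s)\,\Gamma(\alpha q+1-\alpha)}&\text{in Case III}.\end{cases}\tag{2.5}$$

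4. Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ run over all integer partitions, including the empty one, and let $h_{ij}$ be the hook length of the box $(i,j)\in\lambda$. For irrational $a$ and nonreal $x$, define

$$\omega_\lambda(\beta,r)=\prod_{(i,j)\in\lambda}\frac{z\,\sin\pi(\beta+(j-i)a)}{h_{ij}\sin(\pi ah_{ij})}\,\frac{\Gamma(r+(j-i)a)}{\Gamma(r+(j-i-1)a)},$$

$$\tau(r)=\sum_\lambda\omega_\lambda(\beta,r),\qquad\Delta(r)=\frac{\tau(r)}{\Gamma(r)},\tag{2.6}$$

$$\begin{aligned}\Psi(x,r)=\sum_{k\ge0}\sum_\lambda{}&\frac{z^k}{k!}\,\omega_\lambda(\beta-a,r-a)\,\frac{\Gamma(r-x+(k-1)a)}{\Gamma(r-x-a)}\\&\times\prod_{l=1}^k\frac{\sin\pi(x-\beta-(l-1)a)}{\sin\pi(x-la)}\prod_{l\ge1}\frac{\sin\pi(x-(k+l-\lambda_l)a)}{\sin\pi(x-(k+l)a)}.\end{aligned}\tag{2.7}$$

Both series are summed in increasing powers of $z$. Series of the form (2.6) are known as hypergeometric tau functions [17]. Along a diagonal hook with arm $i$ and leg $j$, the gamma factors telescope to $\Gamma(r+ia)/\Gamma(r-(j+1)a)$. Hence $\omega_\lambda$ is analytic for $\Re r>0$.

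If $a$ is rational, fix an integer $p>1/(1-a)$. For nearby irrational values of $a$, let $P(z)$ be the Taylor polynomial of $\log\tau(1)$ of degree $p-1$. We then understand $\tau$ and $\Psi$ as the limits of $e^{-P(z)}\tau$ and $e^{-P(z)}\Psi$ through irrational values. The common factor affects neither ratios nor zeros.

Finally, for $0<\sigma<\min(1,\Re r)$, define an operator on $L^2(\sigma+i\mathbb R)$ by

$$K_r\varphi(x)=\frac1{2i}\int_{\sigma+i\mathbb R}\frac{U_r(w)\varphi(w)}{\sin\pi(w-x+a)}\,dw,\qquad U_r(w)=\frac{\sin\pi(w-\beta)}{\sin\pi w}\,\frac{\Gamma(r-w)}{\Gamma(r+1-a-w)}.\tag{2.8}$$

THEOREM 1. *Suppose that $X$ satisfies (2.1) and that $c\ne0$. The series $\Delta(r)$ converges for all $z\in\mathbb C$ and is analytic in $\Re r>-a$. It is entire in $r$ if $X$ has no negative jumps. Moreover:*

(i) *Let $q>1$, $r=r(q+1/\alpha)$ and $\sigma\in(a,1)$, and write $m(s)=M(s)F(x)$. Then $F(x-a)/\sin\pi(x-a)$ is a constant multiple of the unique solution $\varphi\in L^2(\sigma+i\mathbb R)$ to*

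$$\varphi(x)+az\,K_r\varphi(x)=\frac1{\sin\pi(x-a)}.\tag{2.9}$$

*For nonreal $x$ with $0<\Re x<1$, the series (2.7) converges and*

$$m(s)=M(s)\,\frac{\Psi(x,r(q+1/\alpha))}{\tau(r(q))}.\tag{2.10}$$

(ii) *For every $y>0$ we have*

$$\lim_{t\to\infty}\frac{\log\mathsf P(T_y>t)}{\log t}=-\theta,\tag{2.11}$$

*where $r(-\theta)$ is the largest real zero of $\Delta$.*

PROOF. Steps 1–4 derive the integral equation, Steps 5–7 solve it, and Steps 8–9 identify the exponent. We write $b=az$ and $p_0=\mathsf P(Z=0)$. We will twice use Landau's theorem: the abscissa of convergence of the Laplace transform of a positive measure, if finite, is a singular point of the transform ([21], Chapter II).

1. If $1+t=(1+h)(1+t')$, then $B(t)-B(h)=(1+h)^{1/\alpha}B(t')$. Hence, by scaling, the law of $Z$ given $\zeta>h$ is that of

$$\max\big(\overline W_h,\ W_h+(1+h)^{1/\alpha}Z'\big),$$

where $\overline W_h=\sup_{t\le h}W_t$ and $Z'$ is an independent copy of $Z$.

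Let $f$ be smooth, zero on $(-\infty,\varepsilon]$ for some $\varepsilon>0$, and constant near infinity. Dropping $\overline W_h$ from the maximum changes the expectation of $f$ by at most

$$C\,\mathsf E\big(1\wedge(\overline W_h-W_h);\ \overline W_h>\varepsilon\big).$$

This is $o(h)$, by the strong Markov property at $T_\varepsilon$ and the bound $\mathsf P(\overline W_h>\varepsilon)=O(h)$. The event $\zeta\le h$ contributes $O(h^2)$. Therefore

$$\mathsf Ef(Z)=(1+h)^{-q}\,\mathsf Ef\big(W_h+(1+h)^{1/\alpha}Z'\big)+o(h).$$

Comparing terms of order $h$ gives

$$\frac c\alpha\,\mathsf Ef'(Z)-p_0\int f\,d\nu=\mathsf E\Big(Af(Z)+\frac Z\alpha f'(Z)-qf(Z);\ Z>0\Big).\tag{2.12}$$

We claim that $m(s)$ converges for $-\eta_0<\Re s<\alpha$, where $\eta_0=(\alpha-1)\rho$ if $\alpha>1$ and $\eta_0=1-\alpha$ if $\alpha<1$. For the positive moments, use $Z\le\overline X_\zeta+|c|(1+\zeta)^{1/\alpha}$. If $\alpha>1$ and $y\le1$, then

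$$\mathsf P(Z\le y)\le qy+\mathsf P(\overline X_y\le Cy)\le Cy^{\eta_0}.$$

If $\alpha<1$, apply (2.12) to $f(\cdot/y)$, where $f$ is nondecreasing and $f'>0$ on $[1,2]$. This gives $\mathsf P(y\le Z\le2y)\le Cy^{1-\alpha}$ for $y\le1$, and the claim follows.

The bound for $\alpha>1$ shows that $p_0=0$ in Case I. The same holds in Case II, since there $\mathsf P(W_t>0)\to1$ as $t\downarrow0$.

2. Take $f\in C_c^\infty(0,\infty)$, and write (2.12) for $f(\cdot/v)$ as

$$L(v)-p_0v^{-\alpha}\int f\,d\nu=R(v).$$

Put $\tilde f(s)=\int_0^\infty y^{-s-1}f(y)\,dy$, so that $\int_0^\infty v^{s-1}f(y/v)\,dv=\tilde f(s)y_+^s$. Since $|Af(y)|\le C(1+y)^{-1-\alpha}$ for $y\geq0$, Fubini's theorem and (2.2) yield

$$\begin{aligned}\int_0^\infty v^{s-1}R(v)\,dv&=\tilde f(s)\big(\chi(s)m(s-\alpha)+(s/\alpha-q)m(s)\big),&&\alpha-\eta_0<\Re s<\alpha,\\\int_0^\infty v^{s-1}L(v)\,dv&=\tilde f(s)\,(c/\alpha)\,s\,m(s-1),&&1-\eta_0<\Re s<1+\alpha.\end{aligned}$$

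If $\alpha>1$, the two integrals agree on the first strip. If $\alpha<1$, the second integral equals

$$\frac{p_0\int f\,d\nu}{s-\alpha}+\int_0^1v^{s-1}R(v)\,dv+\int_1^\infty v^{s-1}L(v)\,dv.$$

This expression is meromorphic in $2\alpha-1<\Re s<1+\alpha$, and it agrees with the first integral when $\Re s<\alpha$.

Set $\mu(s)=m(s)/\Gamma(1+s)$. For $\alpha<1$ it follows that $\mu$ extends to $2\alpha-2<\Re s<\alpha$, with at most one pole. This pole is simple, and

$$\operatorname*{Res}_{s=\alpha-1}\mu(s)=\frac{\alpha p_0\sin(\pi\alpha\rho)}{\pi c}.\tag{2.13}$$

Choosing $f(y)=y^{i\Im s}f_0(y)$ with a fixed $f_0\ge0$ shows that the extension of $m$ grows at most polynomially on closed substrips.

In all cases we obtain, for $\alpha-\eta_0<\Re s<\alpha$,

$$\Big(q-\frac s\alpha\Big)\mu(s)+\frac c\alpha\,\mu(s-1)+\frac{\sin\pi(s-\alpha+\alpha\rho)}{\sin\pi(s-\alpha)}\,\mu(s-\alpha)=0.\tag{2.14}$$

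3. Substitute $m(s)=M(s)F(x)$ in (2.14). In Case I, note from (2.3) that $J(s)=S(1+s)/S(\alpha\rho+s)$ satisfies

$$J(s)=-\frac{\sin\pi(s-\alpha+\alpha\rho)}{\sin\pi(s-\alpha)}J(s-\alpha),\qquad J(s-1)=\frac{\sin\pi(x-\rho)}{\sin\pi(x-a)}J(s).$$

With $r=r(q+1/\alpha)$, all three cases give the same equation

$$F(x-1)-F(x)=b\,\frac{\sin\pi(x-\beta)}{\sin\pi(x-a)}\,\frac{\Gamma(r-x)}{\Gamma(r+1-a-x)}\,F(x-a).\tag{2.15}$$

Call a solution *admissible* if it is analytic in $a-1<\Re x<1$ and, on each closed substrip, is $O(e^{\gamma|\Im x|})$ for some $\gamma<2\pi$. By (2.15), an admissible solution has a limit $F(1)$ at $1$. We show that our $F$ is admissible, with $\gamma$ independent of $q$.

In Case I, $F$ is analytic in $a\rho<\Re x<1+\rho$. Since $m$ is bounded on vertical lines, Stirling's formula and the asymptotics of $S$ allow any $\gamma>\pi(\alpha/2+3/2-\alpha\rho)$. This number is less than $2\pi$, because $\alpha\rho\ge\alpha-1$ and $\alpha>1$. In Case II, $F$ is analytic in $2a-1<\Re x<1+a$, and any $\gamma>\pi$ will do. In both cases, finitely many applications of (2.15) extend $F$ to the left as far as $\Re x>a-1$, with the same $\gamma$.

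In Case III, analyticity follows from Step 2. However, $1/M$ grows like $e^{2\pi|\Im x|}$ up to powers, so we need exponential decay of $m$.

Let $\mathsf p_t$ be the density of $X_t$. Rotating the two half-lines in the Fourier inversion formula extends $\mathsf p_1$ analytically to a sector $|\arg y|<\varepsilon$, where

$$|\mathsf p_1(y)|\le C(1+|y|)^{-1-\alpha}\le C\,\mathsf p_1(|y|).$$

For the first bound, subtract $1$ from the characteristic function; the two subtracted integrals cancel.

Let $u_n(y)$ be the probability that $W_t>y$ for some $t\le\zeta$ in the grid $2^{-n}\mathbb N$. Decomposing at the last such $t$ gives

$$u_n(y)=\sum_{t>0}\int_0^\infty\mathsf p_t(y+B(t)+v)\,k_n(t,v)\,dv,$$

where $k_n\ge0$ does not depend on $y$. As $B\ge0$, the function $u_n$ extends to the sector with $|u_n(y)|\le Cu_n(|y|)$. By Vitali's theorem, the same holds for the limit $u(y)=\mathsf P(Z>y)$.

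Rotating the contour in $m(s)=s\int_0^\infty y^{s-1}u(y)\,dy$ now gives exponential decay on $0<\Re s<\alpha$. The Phragmén–Lindelöf principle, with factors $\exp(\pm i\delta(s-s_1)^2)$ where $\Re s=s_1$ is the left edge, spreads the decay at a smaller rate to every closed substrip of $2\alpha-2<\Re s<\alpha$. So $F$ is admissible.

The normalization is

$$F(\beta)=1\ \text{ in Case I},\qquad F(1)=1\ \text{ in Cases II and III}.\tag{2.16}$$

In Cases I and II this just says $m(0)=1$. In Case III, (2.13) gives $F(0)=p_0$, while (2.15) at $x=1$ reads

$$F(0)-F(1)=-M(0)F(1-a)=-m(0)=p_0-1.$$

4. In Steps 4–7 we regard $a\in(0,1)$, $\beta\in\mathbb R$, $r$ and $z$ as free parameters. If $F$ is admissible, then $g(x)=F(x)/\sin\pi x$ satisfies

$$g(x-1)+g(x)=-b\,U_r(x)\,g(x-a).\tag{2.17}$$

Fix $\sigma\in(a,1)$ and integrate $g(w)/\sin\pi(w-x)$ around the strip $\sigma-1<\Re w<\sigma$. The poles are at $w=x$ and $w=0$, so for $x$ in this strip

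$$g(x)=\frac{F(0)}{\sin\pi x}-\frac b{2i}\int_{\sigma+i\mathbb R}\frac{U_r(w)g(w-a)}{\sin\pi(w-x)}\,dw.\tag{2.18}$$

Thus $g(\cdot-a)$ solves (2.9) with the right-hand side multiplied by $F(0)$. A related passage from three-term difference operators to kernels of this type occurs in [11].

Stirling's formula gives $|U_r(w)|\le C|r-w|^{a-1}$. Hence for $\Re r\ge2$ the operator $K_r$ has norm $O((\Re r)^{a-1})$. This holds on $L^2$, and also on the space of functions bounded by a multiple of $e^{\gamma'|\Im x|}$, for any fixed $\gamma'\in[0,\pi)$. When $|z|(\Re r)^{a-1}$ is small, (2.9) therefore has a unique solution $\varphi$ in either space, given by the same Neumann series. Define

$$F_*(x)=1-\frac{b\sin\pi x}{2i}\int_{\sigma+i\mathbb R}\frac{U_r(w)\varphi(w)}{\sin\pi(w-x)}\,dw\qquad(\sigma-1<\Re x<\sigma),$$

$$\Lambda_1=1+b\,\ell(\varphi),\qquad\ell(\varphi)=-\frac{\sin\pi\beta}{2i}\int_{\sigma+i\mathbb R}\frac{U_r(w)\varphi(w)}{\sin\pi(w-\beta)}\,dw,$$

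$$\Lambda_2=1-b\,\frac{\sin\pi\beta}{\sin\pi a}\,\frac{\Gamma(r-1)}{\Gamma(r-a)}\,F_*(1-a).$$

For $\Lambda_2$ we take $\sigma>1-a$. In $\ell$, the denominator cancels against a factor of $U_r$.

By (2.15) and (2.18), every admissible solution satisfies

$$F=F(0)F_*,\qquad F(\beta')=F(0)\Lambda_1,\qquad F(1)=F(0)\Lambda_2,\tag{2.19}$$

where $\beta'\in(\sigma-1,\sigma)$ is congruent to $\beta$ modulo $1$.

5. For irrational $a$ we prove the following identities of formal power series in $z$:

$$\tau(r)F_*(x)=\Psi(x,r),\qquad\tau(r)\Lambda_1=\tau(r-a),\qquad\tau(r)\Lambda_2=\tau(r-1).\tag{2.20}$$

The operator $K_r$ is linear in $(\cos\pi\beta,\sin\pi\beta)$. So every coefficient in (2.20) is a trigonometric polynomial in $\pi\beta$, and it is meromorphic in $r$. It therefore suffices to treat $\beta=Na$ for all large integers $N$, with $r$ large and $z$ small.

For $j\in\{N-1,N-3,\dots,1-N\}$, put

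$$\begin{aligned}H_j(x)&=e^{i\pi jx}\int_0^\infty u^{r-a-x-1}\exp\big(-u+ze^{-i\pi ja}u^a\big)\,du\\&=\sum_{k\ge0}\frac{z^k}{k!}\,\Gamma(r-a-x+ka)\,e^{i\pi j(x-ka)}.\end{aligned}$$

The first-order differential equation satisfied by the exponential gives

$$(-1)^{N-1}H_j(x-1)=(r-a-x)H_j(x)+bH_j(x-a).\tag{2.21}$$

Let $\mathcal W(x_1,\dots,x_N)=\det[H_j(x_i)]$, and define

$$H(x)=\mathcal W(x,a,\dots,(N-1)a),\qquad\Omega(x)=\prod_{l=1}^{N-1}\sin\pi(x-la),\qquad F(x)=\frac{H(x)}{\Omega(x)\Gamma(r-a-x)}.$$

The function $H$ satisfies (2.21), and $\Omega(x-a)/\Omega(x)=\sin\pi(x-\beta)/\sin\pi(x-a)$. Hence $F$ solves (2.15).

Induction on $n$ in (2.21) shows that $H(la-n)=0$ for $0\le n<l\le N-1$. These points include all zeros of $\Omega$ in $a-1<\Re x<a+1$, and those zeros are simple. Rotating the contour defining $H_j$ by an angle close to $\pm\pi/2$ gives $F(x)=O(e^{\varepsilon|\Im x|})$ for every $\varepsilon>0$. Thus $F$ is admissible. The same zeros of $H$, together with (2.21), give $F(Na-n)=F(Na)$ for $0\le n<N$. In particular, $F(\beta')=F(Na)$.

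Now expand $\mathcal W(y,y+a,\dots,y+(N-1)a)$ by the Cauchy–Binet formula. The terms are indexed by partitions $\lambda$ with at most $N$ rows. Relative to the term of the empty partition, each is the product of the three factors

$$\det\Big[\frac{z^{\lambda_l-l+i}}{(\lambda_l-l+i)!}\Big]_{i,l\le N},\qquad\prod_{l\le N}\frac{\Gamma(r-y+(\lambda_l-l)a)}{\Gamma(r-y-la)},\qquad\prod_{l<l'\le N}\frac{\sin\pi a(\lambda_l-\lambda_{l'}+l'-l)}{\sin\pi a(l'-l)}.$$

The last factor is a ratio of Vandermonde determinants. By the hook and hook-content formulae ([15], Section I.3), the first factor equals $\prod z/h_{ij}$, and the last equals $\prod\sin\pi a(N+j-i)/\sin(\pi ah_{ij})$. So the product is $\omega_\lambda(\beta,r-y)$. Partitions with more than $N$ rows have weight zero, and therefore

$$\mathcal W(y,y+a,\dots,y+(N-1)a)=\mathcal W(y,y+a,\dots,y+(N-1)a)\big|_{z=0}\ \tau(r-y).\tag{2.22}$$

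Up to nonzero factors free of $z$, the values $F(0)$, $F(Na)$ and $F(1)$ are the determinants (2.22) with $y=0$, $a$ and $1$. For $F(1)$, use (2.21) to replace the row at $la$ by the row at $1+la$, successively for $l=1,\dots,N-1$. At $z=0$, Vandermonde's formula shows that $F$ is a nonzero constant $F_0$. Hence

$$F(0)=F_0\,\tau(r),\qquad F(Na)=F_0\,\tau(r-a),\qquad F(1)=F_0\,\tau(r-1).$$

For general $x$, expand the first row of $H(x)$ term by term and the other $N-1$ rows as above. This gives

$$\frac{F(x)}{F_0}=\sum_{k,\lambda}\frac{z^k}{k!}\,\omega_\lambda(\beta-a,r-a)\,\frac{\Gamma(r-a-x+ka)}{\Gamma(r-a-x)}\prod_{l=1}^{N-1}\frac{\sin\pi(x-(k+l-\lambda_l)a)}{\sin\pi(x-la)}.$$

Extracting $\Omega(x-ka)/\Omega(x)$ from the last product turns this into $\Psi(x,r)$. Now (2.20) follows from (2.19).

6. We turn to convergence. Fix an integer $p>1/(1-a)$. The operator $K_r$ is multiplication by $U_r\in L^p$ followed by convolution with a Schwartz function. By [20], Theorem 4.1, it belongs to the Schatten class of order $p$, with norm at most $C\|U_r\|_p$. This bound tends to zero as $r\to+\infty$.

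For $n\ge p$, the trace of $K_r^n$ does not depend on $\sigma$. Indeed, it is analytic in $\sigma$, and an imaginary shift of $\sigma$ is a unitary conjugation. Put $t_n(r)=(-1)^{n-1}a^n\operatorname{tr}K_r^n/n$, and let

$$D(r)=\det\nolimits_p(I+bK_r)$$

be the regularized determinant. For small $z$ it equals $\exp\sum_{n\ge p}t_n(r)z^n$. It is analytic in $\Re r>0$ and $z\in\mathbb C$, and it vanishes exactly when $I+bK_r$ is not invertible. Moreover, $D(r)(I+bK_r)^{-1}$ extends analytically to $\Re r>\sigma$, $z\in\mathbb C$ (see [20], Chapter 9).

Let $e$ denote the right-hand side of (2.9), and let $K'\varphi=K_r\varphi+\ell(\varphi)e$. Since $\Lambda_1=1+b\,\ell((I+bK_r)^{-1}e)$, the rank-one perturbation formula gives

$$\log\Lambda_1=\sum_{n\ge1}\frac{(-1)^{n-1}b^n}n\operatorname{tr}\big(K'^n-K_r^n\big).$$

Use the identity

$$\sin\pi y\,\sin\pi(w-\beta)-\sin\pi\beta\,\sin\pi(w-y)=\sin\pi w\,\sin\pi(y-\beta)$$

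with $y=x-a$. It shows that the kernel of $K'$ is

$$\frac{\sin\pi(x-a-\beta)}{\sin\pi(x-a)}\cdot\frac1{2i\sin\pi(w-x+a)}\cdot\frac{\Gamma(r-w)}{\Gamma(r+1-a-w)}.$$

Moving the first factor cyclically to the end produces $K_{r-a}$ on the line $\sigma-a+i\mathbb R$. So $\operatorname{tr}K'^n=\operatorname{tr}K_{r-a}^n$ for $n\ge p$.

Write $\log\tau(r)=\sum_nl_n(r)z^n$. By (2.20), the function $l_n-t_n$ has period $a$ for $n\ge p$. Hence $l_n(r+ja)\to l_n(r)-t_n(r)$ as $j\to\infty$. On the other hand, by Stirling's series, $l_n$ has a complete asymptotic expansion at $+\infty$ in the powers $r^{na-k}$, $k\ge0$. None of these exponents is zero, so a finite limit of $l_n$ must vanish. Thus $l_n=t_n$, that is,

$$\tau(r)=\exp\Big(\sum_{n<p}l_n(r)z^n\Big)D(r)\qquad(\Re r>0).\tag{2.23}$$

Consequently $\tau(r)$ is entire in $z$. So is $\Psi(x,r)=\tau(r)F_*(x)$ when $\Re r>1$. Moreover, $\tau(r)\ne0$ for all large $r$, uniformly for bounded $z$.

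7. Next we continue $\Delta$ to $\Re r>-a$. Return to the explicit $F$ of Step 5. By (2.17), the only possible poles of $g$ in $-1<\Re x<1$ are simple and lie at the points $-j(1-a)$, $j\ge0$. Their residues are $F(0)R_j/\pi$, where

$$R_j=\prod_{l=1}^j\big(-b\,U_r(1-l(1-a))\big).$$

The gamma factors telescope to $\Gamma(r-a)/\Gamma(r-a+j(1-a))$, so $R_j/\Gamma(r-a)$ is entire in $r$.

Repeat Step 4 with an arbitrarily small $\sigma>0$ which is not of the form $1-j(1-a)$. Collecting the additional residues gives

$$\Lambda_1=\sum_j\frac{R_j\sin\pi\beta}{\sin\pi(\beta+j(1-a))}+b\,\ell\Big((I+bK_r)^{-1}\sum_j\frac{R_j}{\sin\pi(\,\cdot-a+j(1-a))}\Big),\tag{2.24}$$

where the sums run over $0\le j<(1-\sigma)/(1-a)$. For $j\ge1$, the denominator in the first sum is a factor of $R_j$. So the coefficients are again trigonometric polynomials in $\pi\beta$, and (2.24) holds for every $\beta$.

By (2.23) and (2.24), the function

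$$\Delta(r-a)=\tau(r)\Lambda_1/\Gamma(r-a)$$

is analytic in $\Re r>0$ and $z\in\mathbb C$. Its power series in $z$ therefore converges everywhere.

To treat rational $a$, let $d_n(r)$ be the coefficient of $z^n$ in $\log\Lambda_1$. It is analytic in $\Re r>a$ and continuous in $(a,\beta)$. By Step 4 it is $O((\Re r)^{a-1})$ for large $\Re r$, so Cauchy's estimate gives $d_n'(r)=O((\Re r)^{a-2})$. For irrational $a$ we have $d_n(r)=l_n(r-a)-l_n(r)$, and the asymptotic argument of Step 6, applied to $l_n'$, yields

$$l_n'(r)=\sum_{j\ge1}d_n'(r+ja)\qquad(\Re r>0,\ n\ge1).$$

Hence $l_n(r)-l_n(1)$ extends continuously to all $(a,\beta)$.

The remaining ingredients of (2.23) and (2.24) are continuous in $(a,\beta)$. Thus the limits defining $\tau$, $\Delta$ and $\Psi$ for rational $a$ exist locally uniformly. They satisfy (2.20), and for $\Re r>0$ the function $\tau(r)$ is still a nonvanishing multiple of $D(r)$.

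If $X$ has no negative jumps, then $\beta=1-a$ and the box $(1,2)$ has weight zero. Only one-column partitions contribute, and

$$\Delta(r)=\sum_{n\ge0}\frac{z^n}{n!\,\Gamma(r-na)},\tag{2.25}$$

which is entire in $r$. For rational $a$, continuity in $(a,\beta)$ gives the same formula up to a nonzero factor independent of $r$.

We now return to the function $F$ of Step 3. For all large $q$, the relations (2.16), (2.19) and (2.20) prove (2.10), and also

$$F(0)=\frac{\tau(r(q+1/\alpha))}{\tau(r(q))}.\tag{2.26}$$

Since $\Lambda_1,\Lambda_2\to1$ as $r\to\infty$, we have $F(0)\to1$ as $q\to\infty$.

8. By scaling, $Y_v=e^{-v/\alpha}(y-W_{e^v-1})$ is a time-homogeneous Markov process started at $y$. Its generator is

$$\mathcal LV(y)=\hat AV(y)+(c-y)V'(y)/\alpha,$$

where $\hat A$ is the generator of $-X$. Let $Q(y,v)$ be the probability that $Y$ stays in $[0,\infty)$ up to time $v$. It is nondecreasing in $y$.

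This event and the event $\{Y_v\ge y'\}$ are both decreasing in the increments of $X$. Harris's inequality, applied on grids, and the Markov property give

$$Q(y,v+v')\ge Q(y,v)\,\mathsf P(Y_v\ge y'\mid Y_0=0)\,Q(y',v').\tag{2.27}$$

The middle factor is positive, and for fixed $y'$ it is bounded below on $v\ge1$. Since $Q(y,v)>0$ for small $v$, it follows that $Q>0$ everywhere. By Fekete's lemma, $-v^{-1}\log Q(y,v)$ converges to some $\theta\in[0,\infty)$, and by (2.27) the limit does not depend on $y$. This proves that the limit in (2.11) exists.

If $c>0$, comparison with a flat boundary gives $\theta\le\rho$. If $X$ has negative jumps, then $\theta\le1$. To see this, take $v=1$ and $y'=(1+|c|)e^{v'/\alpha}$ in (2.27). The middle factor is then at least $\delta e^{-v'}$, and the last is at least $\mathsf P(\overline X_1\le1)$.

Let $0<\kappa<\theta$ and $G(y)=\int_0^\infty e^{\kappa v}Q(y,v)\,dv<\infty$. We claim that

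$$G(y)\le C\int_0^1Q(y,v)\,dv\qquad(0<y\le1).\tag{2.28}$$

Choose $\gamma>\alpha\kappa$, with $\gamma<\alpha$ if $X$ has negative jumps. Let $V\ge0$ be smooth, zero on $(-\infty,1]$, and equal to $y^\gamma$ for $y\ge2$. Then $\hat AV(y)=O(y^{\gamma-\alpha})$ as $y\to\infty$. Hence $\mathcal LV\le C$ on $[0,\infty)$, and $\mathcal LV+\kappa V\le-1$ on some interval $[y_0,\infty)$.

Let $v_*$ be the first time at which $Y<y_0$. Dynkin's formula, localization and Fatou's lemma give $\mathsf E\int_0^{v_*}e^{\kappa v}dv\le V(y)$. By the strong Markov property,

$$G(y)\le V(y)+(1+\kappa V(y))G(y_0)\le C(1+V(y)).\tag{2.29}$$

For $y\le1$ we have $V(y)=0$. So Dynkin's formula also bounds the expectation of $V(Y_1)$, on the event of survival up to time $1$, by $C\int_0^1Q(y,v)\,dv$. The Markov property at time $1$ and (2.29) now yield (2.28).

9. Let $\eta=\alpha\rho$, $1$ and $0$ in Cases I, II and III respectively, and put

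$$n_\varepsilon(v)=\varepsilon\int_0^1y^{\varepsilon-1-\eta}Q(y,v)\,dy,\qquad\Phi(q)=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-qv}n_\varepsilon(v)\,dv.$$

We compute this limit for large $q$ from the identity $\mathsf P(Z\le y)=q\int_0^\infty e^{-qv}Q(y,v)\,dv$.

In Case III we get $q\Phi(q)=p_0=F(0)$. In Cases I and II, $m=MF$ is analytic in $-\eta<\Re s<\alpha$, so by Landau's theorem these moments of $Z$ are finite. Therefore $q\Phi(q)=\eta^{-1}\operatorname{Res}_{s=-\eta}m(s)$. By (2.5), up to nonzero constant factors, $\Phi(q)$ equals

$$\frac{\Gamma(q+\rho)}{\Gamma(q+1)}F(0),\qquad F(0),\qquad\frac{F(0)}q\tag{2.30}$$

in the three cases. Combining this with (2.26), we find

$$\Phi(q)\,\Delta(r(q))=E(q)\,\Delta(r(q+1/\alpha)),\tag{2.31}$$

where $E(q)$ is a nonzero constant times $\Gamma(q+\rho+a)/\Gamma(q+1)$, $q+1$ and $1$ respectively.

The functions $n_\varepsilon$ are nonincreasing. By Helly's theorem and the continuity theorem for Laplace transforms, they converge on $(0,\infty)$ along a subsequence to a nonincreasing function $n$, and

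$$\Phi(q)=d+\int_0^\infty e^{-qv}n(v)\,dv$$

for some constant $d\ge0$.

We check that $n$ is not identically zero. In Cases I and III, (2.30) shows that $\Phi$ is not constant. In Case II, apply (2.27) with $y'=v'=1$ and with $v$ a small fixed multiple of $y$. As $y\downarrow0$, the first factor tends to $1$ and the second is at least $\delta y$. Hence $Q(y,1)\ge\delta y$, and so $n(1)>0$.

Choose $v_0>0$ with $n(v_0)>0$. By (2.27), $n(v_0+v)\ge\delta Q(1,v)$, so the integral for $\Phi$ diverges when $q<-\theta$. By (2.28) and Fatou's lemma, it converges when $q>-\theta$; if $\theta=0$, the monotonicity of $n$ is enough. Thus $\Phi$ is analytic in $\Re q>-\theta$, and by Landau's theorem it is singular at $-\theta$.

The bounds on $\theta$ from Step 8 show that $E(q)$ and $\Delta(r(q))$ are analytic near $[-\theta,\infty)$, and that $E\ne0$ on $(-\theta,\infty)$. When there are no negative jumps no bound is needed, since $E$ is constant and $\Delta$ is entire. So (2.31) holds for all $q>-\theta$.

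We know that $\Delta(r(q))\ne0$ for large $q$. Descending through (2.31) in steps of $1/\alpha$, we get $\Delta(r(q))\ne0$ for all $q>-\theta$. If $\Delta(r(-\theta))$ were nonzero as well, (2.31) would continue $\Phi$ analytically across $-\theta$, which is impossible. This proves (ii).

In particular, $\tau(r(q))\ne0$ and $D(r(q+1/\alpha))\neq0$ for $q>1$. So (2.9) is uniquely solvable, and (i) extends from large $q$ to all $q>1$ by analyticity in $q$. □

REMARK 1. The process $O=c-Y$ is the stable Ornstein–Uhlenbeck process solving $dO_v=-\alpha^{-1}O_v\,dv+dX'_v$, where $X'$ has the law of $X$. Started at $c-y$, it first exceeds the level $c$ at time $\log(1+T_y)$. Thus (2.10) gives the Laplace transform of this passage time after one Mellin inversion, and $\theta$ is the exponential decay rate of its tail.

REMARK 2. The boundary $y+ct^{1/\alpha}$ has the same exponent. Given survival up to time $1$, the probability of survival up to time $e^v$ is $Q(y+c-X_1,v)$. The lower bound follows at once. The upper bound follows from (2.29), since $\mathsf EV(y+c-X_1)<\infty$. For both boundaries we determine the tail on the logarithmic scale only.

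5. When all jumps have the same sign, the sum over partitions collapses. The second equation below is the one given by the martingale method of [16] and [9]. The first concerns the processes of [2], which cross the boundary by a jump. At $\alpha=2$, both reduce to the classical equation for a zero of the parabolic cylinder function.

COROLLARY 2. *Suppose that $\alpha\in(1,2)$. If $X$ has no negative jumps, then $\theta$ is the smallest real root of*

$$\sum_{n\ge0}\frac{c^n}{n!\,\Gamma(1-\theta-(n+1)/\alpha)}=0.\tag{2.32}$$

*If $X$ has no positive jumps, then $\theta$ is the smallest real root of*

$$\sum_{n\ge0}\frac{c^n\,\Gamma(n/\alpha-\theta)}{n!\,\Gamma(-\theta)\,\Gamma(1/\alpha-\theta)}=0.\tag{2.33}$$

PROOF. Equation (2.32) comes from (2.25) with $r=1-a-\theta$. In the second case $\beta=a$, so the box $(2,1)$ has weight zero and only one-row partitions contribute. Taking $r=a-\theta$ in (2.6) gives (2.33). □

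6. We close with the behavior of $\theta$ for small $c$ when $\alpha>1$, and for large $|c|$ when $\alpha<1$. Below, $\psi=\Gamma'/\Gamma$.

COROLLARY 3. *As $z\to0$ we have $r(-\theta)=r_1z+r_2z^2+O(z^3)$, where*

$$r_1=\frac{\Gamma(1+a)\sin\pi\beta}\pi,\qquad r_2=\frac{\Gamma(1+2a)\sin\pi\beta\,\sin\pi(\beta-a)}{2\pi\sin\pi a}+\big(\psi(1)-\psi(-a)\big)r_1^2.\tag{2.34}$$

*In particular, if $\alpha>1$, then*

$$\theta=\rho-\frac{\Gamma(1+1/\alpha)\sin\pi\rho}\pi\,c+O(c^2)\qquad(c\to0),$$

*and if $\alpha<1$, then*

$$\theta\sim\frac{\Gamma(\alpha)\sin\pi\alpha\rho}{\pi c^\alpha}\quad(c\to\infty),\qquad1-\theta\sim\frac{\Gamma(\alpha)\sin\pi\alpha(1-\rho)}{\pi|c|^\alpha}\quad(c\to-\infty).$$

PROOF. As $z\to0$, the function $\Delta$ tends to $1/\Gamma$ locally uniformly, and by Step 6 it has no large real zeros. Its largest real zero is therefore the simple zero near $0$, which depends analytically on $z$. For irrational $a$, the partitions of size at most two give

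$$\Delta(r)=r-\psi(1)r^2-r_1z\big(1-\psi(-a)r\big)-\frac{\Gamma(1+2a)\sin\pi\beta\,\sin\pi(\beta-a)}{2\pi\sin\pi a}\,z^2+O\big((|r|+|z|)^3\big).$$

Solving $\Delta(r)=0$ yields (2.34). The rational case follows by continuity. □
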